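\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\re}{\mathbb{R}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Ho}[1]{\mathcal{C}^{#1}}
\newcommand{\bspq}{B^s_{p,q}(\re)}
\newcommand{\fspq}{F^s_{p,q}(\re)}
\newcommand{\sa}{\mathbf{a}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Atoms, multipliers and diffeomorphisms: the exact ranges]{Atomic representations, pointwise multipliers and diffeomorphisms in function spaces: the exact ranges of parameters}
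\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharf \cite{Sch11} proved that a diffeomorphism of H\"older class $\rho$ preserves $\bspq$ if $\rho>\max(s,1+\sigma_p-s)$ and $\fspq$ if $\rho>\max(s,1+\sigma_{p,q}-s)$. He derived this, and a theorem on pointwise multipliers, from a representation by non-smooth atoms.

We replace the hypotheses of all three theorems by necessary and sufficient ones, with every limiting case decided. For diffeomorphisms it turns out that $\sigma_{p,q}$ can be replaced by $\sigma_p$ as soon as $\rho>1$, whereas for bi-Lipschitzian maps $\sigma_{p,q}$ is the true threshold.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to determine exactly which Besov and Triebel--Lizorkin spaces are preserved by all diffeomorphisms of a given H\"older class, and to answer the same question for non-smooth atoms and for pointwise multipliers. Throughout, $A=A^s_{p,q}$ stands for $\bspq$ or $\fspq$, where $s\in\R$ and $0<p,q\le\infty$, with $p<\infty$ in the $F$-case. We put
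\[
\sigma_p=n\Big(\frac1p-1\Big)_+,\qquad \sigma_{p,q}=\max(\sigma_p,\sigma_q),\qquad
\sigma=\begin{cases}\sigma_p&\text{in the $B$-case},\\ \sigma_{p,q}&\text{in the $F$-case}.\end{cases}
\]

Building on Skrzypczak \cite{Skr98} and on Triebel and Winkelvoss \cite{TrW96}, Scharf \cite{Sch11} introduced atoms with a H\"older condition of real order $K$ and an approximate moment condition of real order $L$. He showed that they represent $A$ if $K>s$ and $L>\sigma-s$. From this he obtained the key theorems of Triebel \cite[Chapter 4]{Tri92} in the following form. Every $w\in\Ho{\rho}$ is a pointwise multiplier of $A$ if $\rho>\max(s,\sigma-s)$, and
\[
D_\varphi:f\mapsto f\circ\varphi
\]
is bounded in $A$ for every $\rho$-diffeomorphism $\varphi$ if $\rho\ge1$ and $\rho>\max(s,1+\sigma-s)$. In the $F$-case the last condition asks for arbitrarily many derivatives of $\varphi$ as $q\to0$.

These atoms have since been carried over to variable exponents, see Gon\c{c}alves and Kempka \cite{GoK16,Gon20}. For smooth diffeomorphisms in other scales we refer to Johnsen, Munch Hansen and Sickel \cite{JMS16}, Triebel \cite[Theorem 2.25]{Tri20} and Haroske and Triebel \cite{HaT21}. For $0<s<1$, bi-Lipschitzian and quasiconformal maps are studied by Bourdaud and Sickel \cite{BoS99}, Triebel \cite{Tri02}, Koskela, Yang and Zhou \cite{KYZ11} and Koch, Koskela, Saksman and Soto \cite{KKSS14}. The invariance theorems for $F$-spaces in \cite{Tri02,KYZ11} again assume $s>\sigma_{p,q}$. Prats \cite{Pra20} treats bi-Lipschitzian maps of Triebel--Lizorkin regularity for $p,q\ge1$ and non-integer $s>0$.

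Our main result is Theorem \ref{Diffeo}. Let $r=r'=2$ if $\rho$ is an integer, and $r=\infty$, $r'=1$ otherwise.

\smallskip
\textit{Let $\rho>1$. Then $D_\varphi$ is bounded in $A$ for every $\rho$-diffeomorphism $\varphi$ if and only if
\[
1+\sigma_p-\rho\le s\le\rho
\]
and, in a case of equality, the corresponding condition in the following table holds.}
\[
\begin{array}{c|c|c}
 & \bspq & \fspq\\ \hline
s=\rho & q\ge\max(p,r) & q\ge r\\
s=1+\sigma_p-\rho & q\le\min(p,r') & q\le r'\ \text{ or }\ p<1
\end{array}
\]

\textit{The operator $D_\varphi$ is bounded in $A$ for every bi-Lipschitzian map $\varphi$ if and only if $\sigma<s<1$, or $A=F^0_{p,2}$ with $1<p<\infty$, or $A=F^1_{p,2}$ with $\frac n{n+1}<p<\infty$.}
\smallskip

Here $B^s_{2,2}$ is identified with $F^s_{2,2}$. For example, let $0<s<1\le p<\infty$. Then $\fspq$ is preserved by all $(1+\varepsilon)$-diffeomorphisms for every $q>0$ and $\varepsilon>0$, but by all bi-Lipschitzian maps only if $q>\frac n{n+s}$.

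For atoms we prove the following in Theorem \ref{AtomicRepr}, where $\lceil L\rceil$ is the least integer $\ge L$.

\smallskip
\textit{The representation theorem with Scharf's atoms holds in $A$ if and only if
\[
K>s,\qquad L\ge\sigma_p-s,\qquad \lceil L\rceil>\sigma-s
\]
and, if $L=\sigma_p-s$, in addition $q\le\min(p,1)$ in the $B$-case, and $q\le1$ or $p<1$ in the $F$-case.}
\smallskip

The corresponding statement for multipliers is Theorem \ref{Pointwise}. There the open range $\rho>\max(s,\sigma_p-s)$ is known, see \cite[4.2.2]{Tri92} and Runst and Sickel \cite[4.7.1]{RS96}. Necessary conditions and limiting cases for products were studied by Johnsen \cite{Joh95} and in \cite[Chapter 4]{RS96}. We include this theorem because the same proof gives it, and claim no priority for its individual cases.

The positive results rest on one observation. If $\rho>1$, then at scale $2^{-\nu}$ the map $\varphi$ is affine up to a relative error $2^{-\nu\delta}$. The affine part preserves smoothness and all moment conditions. The error is summable over $\nu$, so it can be estimated one scale at a time, and no vector-valued maximal inequality is needed for it. This is close in spirit to Alinhac's paracomposition \cite{Ali86}. Section 2 contains the tools and the atomic theorem, and Section 3 the two key theorems. As in \cite{Sch11}, we deal with classes of maps rather than individual maps, and we do not treat $F^s_{\infty,q}$.

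\section{Preliminaries}

Spaces are defined on $\re$ unless stated otherwise, and $\|f|X\|$ is the quasi-norm of $f$ in $X$. The subscript $c$ indicates compact support, $\langle\cdot,\cdot\rangle$ is the bilinear pairing, and $e_1=(1,0,\dots,0)$. We write $a\lesssim b$ if $a\le cb$ with an unimportant constant $c$, and $a\sim b$ if $a\lesssim b\lesssim a$. The usual modifications for $p=\infty$ or $q=\infty$ are understood. Numbers of statements in \cite{Sch11} refer to the arXiv version.

\subsection{H\"older spaces}
Let $K>0$ and $k=\lceil K\rceil-1$. Then $\Ho K$ consists of the functions with bounded derivatives up to order $k$ whose derivatives of order $k$ satisfy a H\"older condition with exponent $K-k\in(0,1]$. We put $\Ho0=L_\infty$. Thus $\Ho K=W^K_\infty$ for $K\in\N_0$, and $\Ho K=B^K_{\infty,\infty}$ otherwise. These spaces are algebras. For $K>0$ and a fixed ball $B$ the definition gives
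\begin{equation}\label{freeze}
\|g(y+2^{-\nu}\cdot)-g(y)\,|\,\Ho K(B)\|\lesssim2^{-\nu\min(1,K)}\|g|\Ho K\|,\qquad y\in\re,\ \nu\in\N_0 .
\end{equation}

\subsection{Besov and Triebel--Lizorkin spaces}
Let $\gamma_0\in C_c^\infty$ with $\gamma_0(\xi)=1$ for $|\xi|\le\frac54$ and $\gamma_0(\xi)=0$ for $|\xi|\ge\frac32$. Put $\gamma_j=\gamma_0(2^{-j}\cdot)-\gamma_0(2^{1-j}\cdot)$ for $j\ge1$, and $P_jf=(\gamma_j\hat f)^\vee$. Then
\[
\|f|B^s_{p,q}\|=\|2^{js}P_jf\,|\,\ell_q(L_p)\|,\qquad\|f|F^s_{p,q}\|=\|2^{js}P_jf\,|\,L_p(\ell_q)\|.
\]
For $\frac34\le2^{-j}|\xi|\le\frac54$ we have $\gamma_j(\xi)=1$ and $\gamma_k(\xi)=0$ if $k\ne j$.

We use the following standard facts, see \cite{Tri83,RS96}. The quasi-norm is translation invariant, and its power with exponent $\min(1,p,q)$ is subadditive. Functions in $C_c^\infty$ are pointwise multipliers. The Fatou property holds: if $f_k\to f$ in $\Sw'$, then $\|f|A\|\lesssim\liminf\|f_k|A\|$. The operator $\partial^\beta$ maps $A^s_{p,q}$ into $A^{s-|\beta|}_{p,q}$, and
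\begin{equation}\label{lift}
\|f|A^{s+M}_{p,q}\|\sim\|f|A^s_{p,q}\|+\sum_{|\beta|=M}\|\partial^\beta f|A^s_{p,q}\|,\qquad M\in\N_0.
\end{equation}
We have $F^k_{p,2}=W^k_p$ for $k\in\N_0$, $1<p<\infty$, and $F^0_{1,2}\hookrightarrow L_1$. Moreover,
\begin{equation}\label{sob}
F^{s+\sigma_p}_{p,\infty}\hookrightarrow F^s_{1,1}\qquad\text{if }p<1 .
\end{equation}
The Dirac distribution belongs to $A^{n/p-n}_{p,q}$ only in the $B$-case with $q=\infty$.

All our results are expressed by two conditions on $A$.

\begin{Definition}
Let $K,L\ge0$ and $v\in\{1,2\}$. Put $r(K)=r'(K)=2$ if $K\in\N_0$, and $r(K)=\infty$, $r'(K)=1$ otherwise.

(i) $\Up(K)$ means that $s<K$, or that $s=K$ and
\[
q\ge\max(p,r(K))\ \text{ in the $B$-case},\qquad q\ge r(K)\ \text{ in the $F$-case}.
\]

(ii) $\Low(L,v)$ means that $s>\sigma_p-L$, or that $s=\sigma_p-L$ and
\[
q\le\min(p,v)\ \text{ in the $B$-case},\qquad q\le v\text{ or }p<1\ \text{ in the $F$-case}.
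\]
We abbreviate $\Low(L,r'(L))$ by $\Low(L)$.
\end{Definition}

\section{Atomic decompositions}

\subsection{General atoms}
The dyadic cube $Q=Q_{\nu,m}=2^{-\nu}(m+[0,1)^n)$, where $\nu\in\N_0$ and $m\in\Z^n$, has level $\nu$ and corner $x_Q=2^{-\nu}m$. For a function $\eta$ we put $\eta_Q=\eta(2^\nu\cdot-m)$.

\begin{Definition}
Let $K,L\ge0$, $d>1$ and $C>0$. A function $a$ is a $(K,L)$-atom located at $Q=Q_{\nu,m}$ if $\supp a\subset d\cdot Q$, $\|a(2^{-\nu}\cdot)|\Ho K\|\le C$ and
\begin{equation}\label{moment}
|\langle a,g\rangle|\le C\,2^{-\nu(L+n)}\|g|\Ho L\|\qquad\text{for all }g\in\Ho L .
\end{equation}
\end{Definition}

\begin{Remark}
After multiplication by $2^{-\nu(s-n/p)}$ these are the $(s,p)_{K,L}$-atoms of \cite[Definition 2.1]{Sch11}. We move this factor into the sequence spaces. The cubes in \cite{Sch11} are centred at $2^{-\nu}m$, which changes only $d$ and the constants. By Taylor's formula, \eqref{moment} follows from the other two conditions, with another constant, if the moments of $a$ of order less than $L$ vanish.
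\end{Remark}

\subsection{Sequence spaces and wavelets}
Let $\psi^0,\psi^1\in C_c^u(\R)$ be a real Daubechies scaling function and wavelet, normalized in $L_2$, with $\int\psi^0=1$ and $\int t^k\psi^1(t)\,dt=0$ for $k<u$. The integer $u$ is fixed and sufficiently large in terms of $n,s,p,q,K,L,\rho$. We use indices $I=(\nu,G,m)$ with $\nu\in\N_0$, $m\in\Z^n$, $G\in\{0,1\}^n$, and $G\ne0$ if $\nu\ge1$. Put
\[
\psi^G(x)=\prod_{i=1}^n\psi^{G_i}(x_i),\quad \psi_I=\psi^G(2^\nu\cdot-m),\quad Q_I=Q_{\nu,m},\quad x_I=2^{-\nu}m,\quad f_I=2^{\nu n}\langle f,\psi_I\rangle .
\]
The level of $I$ is always called $\nu$, and that of a second index $J$ is called $j$. For a sequence $\lambda=(\lambda_I)$ let $\lambda_\nu=\sum_{G,m}|\lambda_{(\nu,G,m)}|\chi_{Q_{\nu,m}}$ and
\[
\|\lambda|b^s_{p,q}\|=\|2^{\nu s}\lambda_\nu|\ell_q(L_p)\|,\qquad\|\lambda|f^s_{p,q}\|=\|2^{\nu s}\lambda_\nu|L_p(\ell_q)\| .
\]
We write $\sa$ for the sequence space belonging to $A$. Sequences indexed by cubes are included by identifying $Q_{\nu,m}$ with $(\nu,e_1,m)$.

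\begin{Proposition}[{\cite[Theorem 1.20]{Tri08}}]\label{wavelet}
If $u>\max(s,\sigma-s)$, then $f\mapsto(f_I)$ is an isomorphism of $A$ onto $\sa$. Its inverse is $\lambda\mapsto\sum_I\lambda_I\psi_I$, with unconditional convergence in $\Sw'$.
\end{Proposition}

We note three elementary facts. A sequence living on the single level $\nu$ has quasi-norm $\sim2^{\nu(s-n/p)}\|\lambda|\ell_p\|$. If $\lambda$ lives on levels $\ge k$ and $\lambda'_{(\nu-k,G,m)}=\lambda_{(\nu,G,m)}$, then
\begin{equation}\label{scale}
\|\lambda|\sa\|=2^{k(s-n/p)}\|\lambda'|\sa\| .
\end{equation}
Finally, Taylor's formula gives
\begin{equation}\label{taylor}
|V_I|=2^{\nu n}|\langle V,\psi_I\rangle|\lesssim2^{-\nu K}\|V|\Ho K\|,\qquad0\le K\le u .
\end{equation}

\begin{Lemma}\label{matrix}
Let $\tau:\re\to\re$ be bi-Lipschitzian, let $c,\delta>0$, and let $(t_{JI})$ be a matrix with
\begin{equation}\label{near}
t_{JI}=0\qquad\text{unless}\qquad|x_J-\tau(x_I)|\le c\,2^{-\min(j,\nu)} .
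\end{equation}
Then $(|t_{JI}|)$ is bounded in $\sa$ in each of the following cases.

(i) For some $K>s$ and $L>\sigma-s$ we have $|t_{JI}|\lesssim2^{-(j-\nu)K}$ if $j\ge\nu$, and $|t_{JI}|\lesssim2^{-(\nu-j)(L+n)}$ if $j<\nu$.

(ii) We are in the $F$-case or $q\ge p$, we have $t_{JI}=0$ for $j<\nu$, and every column satisfies
\[
\|(t_{JI})_J|\sa\|\lesssim2^{-\nu\delta}\,2^{\nu(s-n/p)} .
\]

(iii) We are in the $F$-case or $q\le p$, we have $t_{JI}=0$ for $j\ge\nu$, and every row satisfies
\[
\sum_I|t_{JI}\lambda_I|\lesssim2^{-j\delta}\,2^{-j(s-n/p)}\|\lambda|\sa\|\qquad\text{for all }\lambda\in\sa .
\]
\end{Lemma}

\begin{proof}
Put $\mu_J=\sum_I|t_{JI}\lambda_I|$.

(i) This is the almost diagonal estimate of Frazier and Jawerth \cite{FrJ90}. Choose $\kappa\in(0,1)$ with $\sigma<n/\kappa-n<L+s$. Then $\kappa<p$, and also $\kappa<q$ in the $F$-case. Let $x\in Q_J$. The cubes $Q_I$ of level $\nu$ with $t_{JI}\ne0$ lie in a ball of radius $\sim2^{-\min(j,\nu)}$ around $\tau^{-1}(x)$. Since $\ell_\kappa\hookrightarrow\ell_1$, the sum of the corresponding $|\lambda_I|$ is $\lesssim2^{(\nu-j)_+n/\kappa}(\mathcal M\lambda_\nu^\kappa)^{1/\kappa}(\tau^{-1}(x))$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Hence, for some $\varepsilon>0$,
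\[
2^{js}\mu_j(x)\lesssim\sum_\nu2^{-\varepsilon|j-\nu|}\big(\mathcal M(2^{\nu s}\lambda_\nu)^\kappa\big)^{1/\kappa}(\tau^{-1}(x)).
\]
A change of variables and the scalar or the Fefferman--Stein maximal inequality give the claim.

(ii) Fix $\nu$. The cubes occurring in the column of $I$ lie in a ball of radius $\sim2^{-\nu}$ around $\tau(x_I)$. For $I$ of level $\nu$ these balls have bounded overlap. Therefore
\[
\Big\|\sum_{I\text{ of level }\nu}|\lambda_I|\,(|t_{JI}|)_J\,\Big|\,\sa\Big\|
\lesssim\Big(\sum_{I\text{ of level }\nu}|\lambda_I|^p\,\|(t_{JI})_J|\sa\|^p\Big)^{1/p}\lesssim2^{-\nu\delta}\|\lambda|\sa\| .
\]
In the $F$-case the first inequality holds pointwise under the integral. In the $B$-case we apply the bounded overlap on each level $j$ and then Minkowski's inequality, using $q\ge p$. Now sum over $\nu$.

(iii) Fix $j$. For $J$ of level $j$ let $\lambda^J$ be the restriction of $\lambda$ to $\{I:t_{JI}\ne0\}$. Its cubes lie in a ball of radius $\sim2^{-j}$ around $\tau^{-1}(x_J)$, and these balls have bounded overlap. Hence $(\sum_J\|\lambda^J|\sa\|^p)^{1/p}\lesssim\|\lambda|\sa\|$. Again this is pointwise in the $F$-case, and follows from Minkowski's inequality and $q\le p$ in the $B$-case. We apply the hypothesis for the row $J$ to $\lambda^J$. It follows that the part of $\mu$ on level $j$ has quasi-norm $\lesssim2^{-j\delta}\|\lambda|\sa\|$. Now sum over $j$.
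\end{proof}

\begin{Remark}\label{synth}
Let $h_I\in L_2$ and $t_{JI}=2^{jn}\langle h_I,\psi_J\rangle$, and suppose that $(|t_{JI}|)$ is bounded in $\sa$. For $\lambda\in\sa$ and $g\in\Sw$ the double series $\sum_{I,J}t_{JI}\lambda_I\langle\psi_J,g\rangle$ converges absolutely by Proposition \ref{wavelet}. Hence $\sum_I\lambda_Ih_I$ converges unconditionally in $\Sw'$, and its quasi-norm in $A$ is $\lesssim\|\lambda|\sa\|$.

Part (i), applied to the entries $\langle\psi_I,\zeta(\cdot-z)\rangle$ in the rows $J=(0,0,z)$, also gives for $\zeta\in C_c^\infty$
\begin{equation}\label{means}
\big\|(\langle f,\zeta(\cdot-z)\rangle)_{z\in\Z^n}\,\big|\,\ell_p\big\|\lesssim\|f|A\| .
\end{equation}
\end{Remark}

The next lemma supplies the estimates for single columns and rows.

\begin{Lemma}\label{local}
Let $B$ be a ball. The following estimates hold with constants independent of its centre.

(i) If $\Up(K)$ holds and $\supp V\subset B$, then $\|V|A\|\lesssim\|V|\Ho K\|$.

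(ii) If $\Low(L,v)$ holds and $\lambda_I=0$ unless $Q_I\subset B$, then $\|\lambda|f^{-L}_{1,v}\|\lesssim\|\lambda|\sa\|$.

(iii) If $\supp V\subset B$, then $\sum_I|\lambda_I\langle\psi_I,V\rangle|\lesssim\|\lambda|f^{-L}_{1,r'(L)}\|\cdot\|V|\Ho L\|$.
\end{Lemma}

\begin{proof}
All cubes that matter lie in a ball of fixed radius. So H\"older's inequality allows us to decrease the parameter $p$ of a sequence space.

(i) If $s<K$ or $q=\infty$, use \eqref{taylor}. Otherwise $s=K\in\N_0$, $q\ge2$ and $\tilde p=\max(p,2)<\infty$. Then $V\in W^K_{\tilde p}$, so $(V_I)\in f^K_{\tilde p,2}\hookrightarrow b^K_{\tilde p,\tilde p}$. Hence $(V_I)$ belongs to $f^K_{p,2}$ and to $b^K_{p,\tilde p}$, with the required bounds.

(ii) We have $\|\lambda_\nu|L_1\|\lesssim2^{\nu\sigma_p}\|\lambda_\nu|L_p\|$, by H\"older's inequality if $p\ge1$ and by $\ell_p\hookrightarrow\ell_1$ if $p<1$. This settles the case $s>\sigma_p-L$ and the $B$-case with $q\le1$. Let $s=\sigma_p-L$. The $F$-case follows from \eqref{sob} and Proposition \ref{wavelet} if $p<1$, and from H\"older's inequality if $p\ge1$. There remains the $B$-case with $v=2$ and $1<q\le\min(p,2)$. Here we pass from $b^{-L}_{p,q}$ to $b^{-L}_{q,q}=f^{-L}_{q,q}$ and then to $f^{-L}_{1,2}$.

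(iii) For $L\notin\N_0$ this is \eqref{taylor}. Let $L\in\N_0$. We may assume that $\lambda$ is finitely supported and that $\lambda_I\langle\psi_I,V\rangle\ge0$ for all $I$. Write $f=\sum\lambda_I\psi_I=(1-\Delta)^Lg$, where $\|g|F^L_{1,2}\|\sim\|\lambda|f^{-L}_{1,2}\|$. Expanding, we get $f=\sum_{|\beta|\le L}\partial^\beta g_\beta$ with $g_\beta\in F^0_{1,2}\hookrightarrow L_1$. Thus $\langle f,V\rangle\lesssim\|g|F^L_{1,2}\|\cdot\|V|W^L_\infty\|$, first for smooth $V$ and then, by mollification, in general.
\end{proof}

\subsection{Test functions}
We now collect the examples which show that our conditions are necessary.

Let $\theta\in\Sw$ with $\supp\hat\theta\subset\{|\xi|\le\frac12\}$. After a dilation, $\theta$ has no zeros on a prescribed compact set. For finite sums over $k\ge1$ and a fixed sign, the choice of the $\gamma_j$ gives
\begin{equation}\label{lac}
\Big\|\theta\sum_kc_ke^{\pm i8^kx_1}\Big|A\Big\|=\|\theta|L_p\|\cdot\|8^{ks}c_k|\ell_q\|,\qquad
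\Big\|\eta\sum_kc_ke^{\pm i8^kx_1}\Big|A\Big\|\lesssim\|8^{ks}c_k|\ell_q\| .
\end{equation}
Here $\eta\in C_c^\infty$, and the second formula follows from the first on multiplying by $\eta/\theta$.

Next we define trigonometric polynomials $H_N=H_{N,K}$ on $\R$ such that
\begin{equation}\label{HN}
\|H_N|\Ho K(\R)\|\lesssim1,\qquad\widehat{H_N}(8^k)=c_K\,8^{-kK}N^{-1/r(K)}\quad(1\le k\le N),\qquad c_K\neq0 .
\end{equation}
For $K\notin\N_0$ take $H_N(t)=\sum_{k=1}^N8^{-kK}e^{i8^kt}$. For $K\in\N_0$ we use the classical Riesz products with imaginary coefficients (cf. \cite{Zyg59}),
\[
R_k(t)=\prod_{l=1}^k\big(1+iN^{-1/2}\cos8^lt\big),\qquad0\le k\le N .
\]
They satisfy $1\le|R_k|\le e^{1/2}$ and have mean value $1$. The frequencies of
\[
R_k-R_{k-1}=iN^{-1/2}\cos(8^kt)\,R_{k-1}
\]
have modulus between $\frac678^k$ and $\frac878^k$. Let $H_N$ be the polynomial with mean value zero and $H_N^{(K)}=R_N-1$. Then \eqref{HN} holds.

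Let $E_\nu=\{0\}$ if $p<1$ and $E_\nu=\{0,\dots,2^\nu-1\}^n$ if $p\ge1$. Let $\Lambda^\nu$ be the sequence with the value $2^{-\nu(s-n/p)}(\#E_\nu)^{-1/p}$ at the cubes $Q_{\nu,m}$, $m\in E_\nu$, and the value $0$ elsewhere. Then
\begin{equation}\label{Lambda}
\|\Lambda^\nu|\sa\|=1,\qquad\sum_Q\Lambda^\nu_Q\,2^{-\nu(L+n)}=2^{\nu(\sigma_p-s-L)} .
\end{equation}

Finally, fix a wavelet $\omega=\psi_{I_0}$ of type $G=e_1$ such that $\supp\omega$ and $Q_{I_0}$ lie in $(0,1)^n$. Every $\omega_Q$ is then a wavelet whose cube lies in $Q$.

\begin{Lemma}\label{necUp}
If $\|h|A\|\lesssim\|h|\Ho K\|$ for all $h\in C_c^u((0,1)^n)$, then $\Up(K)$ holds.
\end{Lemma}

\begin{proof}
By a partition of unity and translation invariance,
\begin{equation}\label{thetaH}
\|\vartheta(x)H(x_1)|A\|\le c_\vartheta\|H|\Ho K(\R)\|
\end{equation}
for all $\vartheta\in\Sw$ and all trigonometric polynomials $H$. Let $\theta$ be as above, without zeros on $[0,2\pi]^n$. The choice $H(t)=8^{-kK}e^{i8^kt}$ and \eqref{lac} give $s\le K$. Let $s=K$. If $K\notin\N_0$, then $H=H_N$ gives $N^{1/q}\lesssim1$, so $q=\infty$.

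Let $K\in\N_0$. We have $\theta H_N^{(K)}=\sum_l(-1)^l\binom Kl\partial_1^{K-l}\big((\partial_1^l\theta)H_N\big)$. So by \eqref{thetaH} the functions $g_N=\theta\,(R_N(x_1)-1)$ are bounded in $A^0_{p,q}$. On the other hand,
\[
|P_{3k}g_N|=|\theta\,(R_k-R_{k-1})|\ge N^{-1/2}|\theta\cos8^kx_1|,\qquad1\le k\le N .
\]
If $q<2$, this yields $\|g_N|A^0_{p,q}\|\gtrsim N^{1/q-1/2}$. In the $B$-case this is immediate. In the $F$-case note that $\sum_{k\le N}\cos^28^kt$ has mean value $N/2$ and is at most $N$, so it is at least $N/4$ on a third of the period. Hence $q\ge2$.

In the $B$-case cut $(0,1)^n$ into $N$ open slabs $S_k$ of equal width. Let
\[
h=\sum_{k=1}^N2^{-\nu_kK}\sum_{Q\subset S_k\text{ of level }\nu_k}\omega_Q ,
\]
where $\nu_1<\dots<\nu_N$ are so large that the cubes fill at least half of each slab. The supports are disjoint, so $\|h|W^K_\infty\|\lesssim1$. But $\|h|B^K_{p,q}\|\sim N^{1/q-1/p}$. Hence $q\ge p$.
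\end{proof}

The following lemma is the only source of the number $\sigma_{p,q}$ in our results. It is essential for Section 3 that the cubes in it are disjoint. Sparse sums over many scales with random signs were used for a related purpose by Seeger and Ullrich \cite{SeU17}.

\begin{Lemma}\label{nocancel}
Let $\sigma_p\le s\le\sigma$, and let $\eta\in C_c((0,1)^n)$ with $\int\eta\ne0$. Suppose that
\begin{equation}\label{star}
\Big\|\sum_Q\lambda_Q\eta_Q\Big|A\Big\|\lesssim\|\lambda|\sa\|
\end{equation}
whenever $\lambda$ lives on finitely many pairwise disjoint dyadic cubes in $[0,1)^n$. Then $s=\sigma_p$, and one of the following holds:

(a) $p\le1$, $q=\infty$ and we are in the $B$-case;

(b) $p>1$, $s=0$ and $\Up(0)$ holds.
\end{Lemma}

\begin{proof}
\emph{Step 1.} We exclude the $F$-case with $q\le\min(p,1)$. In this case $s\le\sigma$ means $(s+n)q\le n$.

For $j\ge1$ we have $P_jf=2^{jn}\Phi(2^j\cdot)*f$ with a real analytic $\Phi\ne0$. Choose a closed ball $B_0\subset(0,1)^n$ on which $\Phi$ has no zeros. If $Q$ has level $j+l$, then
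\[
P_j\eta_Q(x)=2^{-ln}\int\Phi\big(2^j(x-x_Q)-2^{-l}z\big)\,\eta(z)\,dz .
\]
Hence there is an $l_0\in\N$ such that
\begin{equation}\label{tail}
|P_j\eta_Q|\gtrsim2^{-ln}\quad\text{on }x_Q+2^{-j}B_0,\qquad\text{if }l\ge l_0 .
\end{equation}

Let $M>l_0$ be an integer and $N=2^{Mn}$. We select $N$ generations of cubes. For $k=1,\dots,N$ consider the dyadic cubes of level $(k-1)M$ in $[0,1)^n$ which are not contained in a cube of an earlier generation. From each of them select the subcube of level $kM$ with the same corner. The selected cubes are pairwise disjoint, and their total measure is $1-(1-1/N)^N\ge\frac12$.

For $Q$ in generation $k$ let $\lambda_Q=\pm2^{-kMs}$, with independent random signs, and put $f=\sum\lambda_Q\eta_Q$. By disjointness $\|\lambda|f^s_{p,q}\|\le1$. Let $l_0\le l<M$ and $j=kM-l$. We have $\max_\pm|a\pm b|\ge|b|$ for all complex $a,b$. So averaging over the sign of $\lambda_Q$ and using \eqref{tail} gives
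\[
\mathbb E\,|2^{js}P_jf(x)|^q\gtrsim2^{-l(s+n)q}\ge2^{-ln},\qquad x\in x_Q+2^{-j}B_0 .
\]
This set has measure $2^{ln}|Q|\,|B_0|$. The number $j$ determines $k$ and $l$, and for fixed $j$ the sets lie in different dyadic subcubes of $[0,1)^n$ of level $(k-1)M$. Since $q\le p$, H\"older's inequality yields
\[
\mathbb E\,\|f|F^s_{p,q}\|^q\ge\mathbb E\int_{[0,1)^n}\sum_j|2^{js}P_jf|^q\,dx\gtrsim(M-l_0)\sum_Q|Q|\ge\frac{M-l_0}2 .
\]
For large $M$ this contradicts \eqref{star}.

\emph{Step 2.} In all other cases $\sigma=\sigma_p$, so $s=\sigma_p$. Let $p\le1$. By \eqref{star} the functions $2^{\nu n}\eta(2^\nu\cdot)$ are bounded in $A$. They tend to a non-zero multiple of the Dirac distribution, so the Fatou property gives (a).

Let $p>1$ and $h\in C^u_c((0,1)^n)$. The sums $\sum_{Q\text{ of level }\nu}h(x_Q)\eta_Q$ tend to $(\int\eta)\,h$ in $\Sw'$. By \eqref{star} and the Fatou property, $\|h|A\|\lesssim\|h|L_\infty\|$. Lemma \ref{necUp} gives (b).
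\end{proof}

\subsection{The sharp atomic representation theorem}
We say that $A$ \emph{admits $(K,L)$-atoms} if the following holds for all $d$ and $C$. For every $\lambda\in\sa$ and all $(K,L)$-atoms $a_Q$ located at $Q$, the series $\sum_Q\lambda_Qa_Q$ converges unconditionally in $\Sw'$, and its quasi-norm in $A$ is $\lesssim\|\lambda|\sa\|$.

By Proposition \ref{wavelet}, for suitable $d$ and $C$ every $f\in A$ has such a representation with $\|\lambda|\sa\|\lesssim\|f|A\|$, whatever $K$ and $L$ are. So $A$ admits $(K,L)$-atoms exactly if the conclusion of \cite[Theorem 2.12]{Sch11} holds: $A$ is the set of these sums, and $\|f|A\|\sim\inf\|\lambda|\sa\|$.

\begin{Theorem}\label{AtomicRepr}
Let $K,L\ge0$. The space $A$ admits $(K,L)$-atoms if and only if
\[
K>s,\qquad\lceil L\rceil>\sigma-s\qquad\text{and}\qquad\Low(L,1)\text{ holds}.
\]
\end{Theorem}

\begin{proof}
Put $M=\lceil L\rceil$ and $\delta=L-M+1>0$.

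\emph{Step 1: sufficiency.} Let $t_{JQ}=2^{jn}\langle a_Q,\psi_J\rangle$, where $Q$ has level $\nu$. Then \eqref{near} holds with $\tau=\id$. For $j\ge\nu$, a dilation and \eqref{taylor} give $|t_{JQ}|\lesssim2^{-(j-\nu)K}$.

Let $j<\nu$. Testing \eqref{moment} with $(x-x_Q)^\beta$ times a cut-off function of unit scale gives $|\int(x-x_Q)^\beta a_Q\,dx|\lesssim2^{-\nu(L+n)}$. We expand $\psi_J$ at $x_Q$ into its Taylor polynomial of degree $M-1$ (which is zero if $M=0$) and a remainder. This yields
\[
|t_{JQ}|\lesssim2^{-j\delta}\,2^{-(\nu-j)(L+n)}+2^{-(\nu-j)(M+n)} .
\]
Lemma \ref{matrix}(i) covers the entries with $j\ge\nu$ and the second term. In the $B$-case with $L>\sigma_p-s$ it covers the first term too.

Otherwise we are in the $F$-case or $q\le p$. Fix $J$, restrict $\lambda$ to the cubes with $\nu>j$ allowed by \eqref{near}, and lower the levels by $j$. The resulting sequence $\lambda'$ lives in a ball of fixed radius. By Lemma \ref{local}(ii) and \eqref{scale}, the sum over these cubes satisfies
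\[
\sum_Q2^{-(\nu-j)(L+n)}|\lambda_Q|=\|\lambda'|f^{-L}_{1,1}\|\lesssim\|\lambda'|\sa\|\le2^{-j(s-n/p)}\|\lambda|\sa\| .
\]
So Lemma \ref{matrix}(iii) covers the first term, and Remark \ref{synth} completes this step.

\smallskip
From now on let $A$ admit $(K,L)$-atoms, and fix $\eta\in C_c^\infty((0,1)^n)$ with $\eta\ge0$ and $\int\eta=1$.

\emph{Step 2: $K>s$.} Every $h\in C_c^u((0,1)^n)$ with $\|h|\Ho K\|\le1$ is an atom of level $0$. So $\Up(K)$ holds by Lemma \ref{necUp}. Suppose that $s=K$; then $q\ge2$. For $Q\subset[0,1)^n$ of level $\nu\in\{1,\dots,N\}$ consider the atoms
\[
a_Q=2^{-(N-\nu)K}\sum_{Q'\subset Q\text{ of level }N}\omega_{Q'}
\]
and the coefficients $\lambda_Q=2^{-\nu s}$. Then $\|\lambda|\sa\|=N^{1/q}$, while $\sum\lambda_Qa_Q=N2^{-Ns}\sum_{Q'}\omega_{Q'}$ has quasi-norm $\sim N$. Hence $q\le1$, a contradiction.

\emph{Step 3: $\Low(L,1)$.} The functions $2^{-\nu L}\eta_Q$ are $(K,L)$-atoms. Apply \eqref{means} with $\zeta\ge0$ and $\zeta=1$ on $[0,1]^n$. For finitely supported $\lambda\ge0$ we get
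\[
\Big\|\Big(\sum_{Q\subset z+[0,1)^n}\lambda_Q2^{-\nu(L+n)}\Big)_{z\in\Z^n}\Big|\ell_p\Big\|\lesssim\|\lambda|\sa\| .
\]
With $\lambda=\Lambda^\nu$ and \eqref{Lambda} this gives $s\ge\sigma_p-L$. Suppose that equality holds. If $p\ge1$, then $\lambda=\Lambda^1+\dots+\Lambda^N$ gives $N\lesssim N^{1/q}$, so $q\le1$. In the $B$-case, for any $p$, we may also translate $\Lambda^1,\dots,\Lambda^N$ into different unit cubes before adding them. This gives $N^{1/p}\lesssim N^{1/q}$, so $q\le p$.

\emph{Step 4: $M>\sigma-s$.} The functions $2^{-\nu M}\eta_Q$ and $(\partial^\beta\eta)_Q$, $|\beta|=M$, are $(K,L)$-atoms. By \eqref{lift}, the estimate \eqref{star} therefore holds for the space $A^{s+M}_{p,q}$. By Step 3, $s+M\ge s+L\ge\sigma_p$. Suppose that $s+M\le\sigma$. Lemma \ref{nocancel} gives $s+M=\sigma_p$, so that $s=\sigma_p-L$. It also gives $q\ge2$, and $p>1$ in the $F$-case. This contradicts $\Low(L,1)$.
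\end{proof}

\begin{Remark}
For integer $L$ the conditions reduce to $K>s$ and $L>\sigma-s$, so the hypotheses of \cite{Sch11} are then necessary. For all other $L$ the theorem enlarges the range of admissible spaces.
\end{Remark}

\section{Key theorems}

By Theorem \ref{AtomicRepr}, the mere fact that an operator maps atoms to $(K,L)$-atoms can neither reach $s=K$ nor remove $\sigma_{p,q}$. We use the following finer property.

\begin{Definition}
Let $\tau$ be bi-Lipschitzian and $K>0$. A family $(h_I)$ is \emph{asymptotically smooth of order $K$ along $\tau$} if there are $\delta,R>0$ such that
\[
h_I(x)=U^I(2^\nu x)+2^{-\nu\delta}\,V^I(2^\nu x),
\]
where $U^I$ and $V^I$ are supported in the ball of radius $R$ around $2^\nu\tau(x_I)$, and $\|U^I|\Ho u\|+\|V^I|\Ho K\|\lesssim1$.
\end{Definition}

\begin{Proposition}\label{operator}
Let $T$ be a bounded operator in $L_2$ with transpose $T'$. Let $(T\psi_I)$ be asymptotically smooth of order $K$ along $\tau$, and let $(T'\psi_J)$ be asymptotically smooth of order $L$ along $\tau^{-1}$. Suppose that $\Up(K)$ and $\Low(L)$ hold. Then for $f\in A$ the series $\sum_If_I\,T\psi_I$ converges unconditionally in $\Sw'$, and its quasi-norm in $A$ is $\lesssim\|f|A\|$.
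\end{Proposition}

\begin{proof}
Let $t_{JI}=2^{jn}\langle T\psi_I,\psi_J\rangle$. Denote the functions belonging to $T\psi_I$ by $U^I,V^I$ and those belonging to $T'\psi_J$ by $\tilde U^J,\tilde V^J$. We may use the same $\delta$ for both families. Let $J'$ be $J$ with its level lowered by $\nu$, and let $I'$ be $I$ with its level lowered by $j$. Then
\[
t_{JI}=\begin{cases}(U^I)_{J'}+2^{-\nu\delta}\,(V^I)_{J'},&j\ge\nu,\\[2pt]
\langle\psi_{I'},\tilde U^J\rangle+2^{-j\delta}\,\langle\psi_{I'},\tilde V^J\rangle,&j<\nu .\end{cases}
\]
Each of the four terms satisfies \eqref{near}. By \eqref{taylor}, the terms with $U^I$ and $\tilde U^J$ are covered by Lemma \ref{matrix}(i), with both orders equal to $u$.

Consider the term with $V^I$. If $s<K$, it is covered by \eqref{taylor} and Lemma \ref{matrix}(i). If $s=K$, then we are in the $F$-case or $q\ge p$. By \eqref{scale}, Proposition \ref{wavelet} and Lemma \ref{local}(i), the column of $I$ has quasi-norm
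\[
\lesssim2^{-\nu\delta}2^{\nu(s-n/p)}\|V^I|A\|\lesssim2^{-\nu\delta}2^{\nu(s-n/p)} .
\]
So Lemma \ref{matrix}(ii) applies.

Consider the term with $\tilde V^J$. In the $B$-case with $s>\sigma_p-L$ it is covered by \eqref{taylor} and Lemma \ref{matrix}(i). Otherwise we are in the $F$-case or $q\le p$. Only cubes $Q_{I'}$ in a ball of fixed radius contribute to the row of $J$. By Lemma \ref{local}(ii), (iii) and \eqref{scale},
\[
\sum_{I:\,\nu>j}|\lambda_I\langle\psi_{I'},\tilde V^J\rangle|\lesssim2^{-j(s-n/p)}\|\lambda|\sa\| .
\]
So Lemma \ref{matrix}(iii) applies. Remark \ref{synth} completes the proof.
\end{proof}

\begin{Remark}\label{meaning}
We explain the meaning of products and compositions for distributions. Let $L>0$, let $\Low(L)$ hold, and let $f\in A$ and $V\in\Ho L_c$. By Lemma \ref{local}, the series
\[
\langle f,V\rangle:=\sum_If_I\langle\psi_I,V\rangle
\]
converges absolutely. By the same lemma, $f$ agrees near $\supp V$ with an element of $F^{-L}_{1,r'(L)}$, and the series is a continuous functional on that space. Mollifications converge there. Hence $\langle f,V\rangle$ is the limit of $\int f_\varepsilon V$ for the mollifications $f_\varepsilon$ of $f$. So it does not depend on the wavelets, and it is the usual integral if $f$ is locally integrable.

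For the two operators $T$ below, $T'$ maps $C_c^\infty$ into $\Ho L_c$. We define $Tf$ by $\langle Tf,g\rangle=\langle f,T'g\rangle$. This is the sum in Proposition \ref{operator}, and it has the pointwise meaning for locally integrable $f$. In the necessity parts we use only the inequality $\|Tf|A\|\le c\,\|f|A\|$ for $f\in C_c^\infty$. Thus no other definition could enlarge the ranges.
\end{Remark}

The counterpart of Lemma \ref{necUp} for the lower limit is as follows. Comparing $p$ with $q$ by means of separated bumps of different sizes is a known device, see e.g. \cite{KKSS14}.

\begin{Lemma}\label{necLow}
Let $B$ be the open ball around $0$ with a sufficiently large radius $R\in\N$, and let $z_k=10Rk\,e_1$. Suppose that
\begin{equation}\label{testLow}
\Big\|\Big(\int f_k(x)g_k(x_1)\,dx\Big)_{k}\Big|\ell_p\Big\|\lesssim\Big\|\sum_kf_k(\cdot-z_k)\Big|A\Big\|
\end{equation}
for all finite families of $f_k\in C_c^u(B)$ and real $g_k\in C^u(\R)$ with $\|g_k|\Ho L(\R)\|\le1$. Then $\Low(L)$ holds.
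\end{Lemma}

\begin{proof}
The estimate extends to complex $g_k$. Let
\[
f^\nu=\sum_{m\in E_\nu}\Lambda^\nu_{Q_{\nu,m}}\psi_{(\nu,e_1,m)},\qquad g^\nu(t)=2^{-\nu L}\sum_{l\in\Z}\psi^1(2^\nu t-l).
\]
Then $\|f^\nu|A\|\sim1$ and $\|g^\nu|\Ho L(\R)\|\lesssim1$. By orthogonality and \eqref{Lambda}, $\int f^\nu(x)g^\nu(x_1)\,dx=2^{\nu(\sigma_p-s-L)}$. A single such pair gives $s\ge\sigma_p-L$.

Suppose that equality holds. In the $B$-case the pairs $(f^k,g^k)$, $k=1,\dots,N$, give $N^{1/p}\lesssim N^{1/q}$. So $q\le p$.

It remains to prove $q\le r'(L)$ for $p\ge1$, in which case $s=-L$. Take $\eta\in C_c^\infty(B)$ with $\sum_{m\in\Z^n}\eta(\cdot+2\pi m)=1$. We use the single pair
\[
f=\eta\sum_{k=1}^N8^{kL}e^{-i8^kx_1},\qquad g=H_{N,L}.
\]
By \eqref{HN} the integral has modulus $\sim N^{1/r'(L)}$, and by \eqref{lac} we have $\|f|A\|\lesssim N^{1/q}$.
\end{proof}

\subsection{Pointwise multipliers}

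\begin{Theorem}\label{Pointwise}
Let $\rho>0$. Every $w\in\Ho\rho$ is a pointwise multiplier of $A$ if and only if $\Up(\rho)$ and $\Low(\rho)$ hold. In this case
\[
\|wf|A\|\le c\,\|w|\Ho\rho\|\cdot\|f|A\|\qquad\text{for all }w\in\Ho\rho,\ f\in A .
\]
\end{Theorem}

\begin{proof}
Let $\|w|\Ho\rho\|\le1$. We write $w\psi_I=w(x_I)\psi_I+(w-w(x_I))\psi_I$. By \eqref{freeze} this family is asymptotically smooth of order $\rho$ along the identity. Multiplication by $w$ is its own transpose, so Proposition \ref{operator} gives the sufficiency.

Conversely, let every $w\in\Ho\rho$ be a multiplier. We claim that the stated inequality holds for $w\in\Ho\rho_c$ and $f\in C_c^\infty$. Otherwise there are such $w_k,f_k$ with $\|w_k|\Ho\rho\|\le1$ and $\|w_kf_k|A\|>k\|f_k|A\|$. Translate the pairs so that their supports lie in balls with mutual distances at least $2$. Then $\sum w_k\in\Ho\rho$ is not a multiplier, which proves the claim. The inequality extends to $f\in C_c^u$ by mollification, Lemma \ref{local}(i) and the Fatou property.

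Taking $f=1$ on $[0,1]^n$, we get $\Up(\rho)$ from Lemma \ref{necUp}. In the situation of Lemma \ref{necLow}, with $L=\rho$, let $\zeta\in C_c^\infty(2B)$ with $\zeta=1$ on $B$. Put $w=\sum_k(\zeta g_k)(\cdot-z_k)$ and $f=\sum_kf_k(\cdot-z_k)$. Then $\langle wf,\zeta(\cdot-z_k)\rangle=\int f_kg_k$. So \eqref{means} gives \eqref{testLow}, and $\Low(\rho)$ follows.
\end{proof}

\subsection{Diffeomorphisms}
We use the classes of \cite[Definition 3.8]{Sch11}. The Jacobian matrix of $\varphi$ is denoted by $\varphi'$.

\begin{Definition}
A $1$-diffeomorphism is a bi-Lipschitzian map $\varphi:\re\to\re$. For $\rho>1$, a $\rho$-diffeomorphism is an injective differentiable map $\varphi:\re\to\re$ such that the entries of $\varphi'$ belong to $\Ho{\rho-1}$ and $\inf|\det\varphi'|>0$.
\end{Definition}

Every $\rho$-diffeomorphism is bijective and bi-Lipschitzian, and its inverse is a $\rho$-diffeomorphism \cite[Lemma 3.10]{Sch11}. We call a family of them \emph{bounded} if the bi-Lipschitz constants and the norms $\|\varphi'|\Ho{\rho-1}\|$ are bounded. The inverses then form a bounded family as well, see the end of \cite[Section 3.2]{Sch11}.

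\begin{Lemma}\label{split}
Let $\rho>1$, let $\varphi$ be a $\rho$-diffeomorphism and let $\tau=\varphi^{-1}$. Then $(\psi_I\circ\varphi)$ is asymptotically smooth of order $\rho$ along $\tau$, and $(|\det\tau'|\cdot\psi_J\circ\tau)$ is asymptotically smooth of order $\rho-1$ along $\varphi$.
\end{Lemma}

\begin{proof}
Let $\delta=\min(1,\rho-1)$, $I=(\nu,G,m)$, $y=\tau(x_I)$ and $S=\varphi'(y)$. Then
\[
(\psi_I\circ\varphi)(y+2^{-\nu}z)=\psi^G(Sz+E(z)),\qquad E(z)=2^\nu\big(\varphi(y+2^{-\nu}z)-\varphi(y)\big)-Sz .
\]
As $\varphi$ is bi-Lipschitzian, this function and $\psi^G(Sz)$ are supported in a ball $B$ around $0$ which does not depend on $I$. The functions $\psi^G(S\,\cdot)$ are bounded in $\Ho u$. We have $E(0)=0$ and $E'(z)=\varphi'(y+2^{-\nu}z)-\varphi'(y)$. So \eqref{freeze} gives $\|E|\Ho\rho(2B)\|\lesssim2^{-\nu\delta}$. By the chain rule and the algebra property,
\[
\psi^G(Sz+E(z))-\psi^G(Sz)=E(z)\cdot\int_0^1\nabla\psi^G(Sz+tE(z))\,dt
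\]
has norm $\lesssim2^{-\nu\delta}$ in $\Ho\rho(2B)$, and hence in $\Ho\rho$. This proves the first assertion.

For the second, apply the first to $\tau$ and multiply by $w=|\det\tau'|$. Since $\det\tau'$ has constant sign, $w\in\Ho{\rho-1}$. It remains to write $w=w(\varphi(x_J))+\big(w-w(\varphi(x_J))\big)$ and to use \eqref{freeze} once more.
\end{proof}

\begin{Lemma}\label{glue}
Let $\rho\ge1$, and suppose that $D_\varphi$ is bounded in $A$ for every $\rho$-diffeomorphism $\varphi$. Let $\mathcal F$ be a bounded family of $\rho$-diffeomorphisms, each equal to the identity outside some compact set. Then $\|f\circ\varphi|A\|\le c\,\|f|A\|$ with one constant $c$ for all $\varphi\in\mathcal F$ and $f\in C_c^u$.
\end{Lemma}

\begin{proof}
As in the proof of Theorem \ref{Pointwise} it suffices to consider $f\in C_c^\infty$. Suppose that $\|f_k\circ\varphi_k|A\|>k\|f_k|A\|$ with $\varphi_k\in\mathcal F$. Choose a ball $B_k$ containing the supports of $f_k$ and of $\varphi_k-\id$. Then $\varphi_k(B_k)=B_k$. After translations, the balls have mutual distances at least $2$. Let $\varphi=\varphi_k$ on $B_k$ and $\varphi=\id$ elsewhere. This is a $\rho$-diffeomorphism with $f_k\circ\varphi=f_k\circ\varphi_k$ for all $k$, a contradiction.
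\end{proof}

We come to the main result of the paper.

\begin{Theorem}\label{Diffeo}
(i) Let $\rho>1$. Then $D_\varphi$ is bounded in $A$ for every $\rho$-diffeomorphism $\varphi$ if and only if $\Up(\rho)$ and $\Low(\rho-1)$ hold. In particular,
\[
\rho>\max(1,\,s,\,1+\sigma_p-s)
\]
is sufficient for $\bspq$ and for $\fspq$, for all $0<q\le\infty$.

(ii) $D_\varphi$ is bounded in $A$ for every bi-Lipschitzian map $\varphi$ if and only if
\[
\sigma<s<1,\quad\text{or}\quad A=F^0_{p,2}\text{ with }1<p<\infty,\quad\text{or}\quad A=F^1_{p,2}\text{ with }\tfrac n{n+1}<p<\infty,
\]
where $B^s_{2,2}$ is identified with $F^s_{2,2}$.

In all these cases $D_\varphi$ is an isomorphism of $A$, with uniform bounds on bounded families.
\end{Theorem}

\begin{proof}
We write $\tau=\varphi^{-1}$ throughout.

\emph{Step 1: sufficiency in (i).} The transpose of $D_\varphi$ is $g\mapsto|\det\tau'|\cdot g\circ\tau$. So Lemma \ref{split}, Proposition \ref{operator} with $K=\rho$ and $L=\rho-1$, and Remark \ref{meaning} show that $D_\varphi$ is bounded. The constants are uniform on bounded families.

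The space $F^{-L}_{1,r'(L)}$ also satisfies the hypotheses, and $C_c^\infty$ is dense in it. Hence $D_\varphi$ and $D_\tau$ are inverse to each other there. This space contains $A$ locally, and $D_\varphi f$ is determined on an open set $\Omega$ by the restriction of $f$ to $\varphi(\Omega)$. So they are inverse to each other in $A$ too.

\emph{Step 2: sufficiency in (ii).} This step only assembles known results. The spaces in question consist of locally integrable functions. The case $\sigma<s<1$ is \cite[Proposition 4.1]{Tri02}, see also \cite[Theorem 3.16]{Sch11}. For $1<p<\infty$ we have $F^0_{p,2}=L_p$ and $F^1_{p,2}=W^1_p$, and the assertion is classical.

Let $\frac n{n+1}<p\le1$, so that $\sigma_p<1$. Then $F^1_{p,2}\hookrightarrow L_1$ and
\[
\|f|F^1_{p,2}\|\sim\|f|L_p\|+\|f|\dot F^1_{p,2}\|\sim\|f|L_p\|+\|\nabla f|H_p\|,
\]
where $H_p$ is the real Hardy space, see \cite[2.3.3]{Tri92} and \cite[Chapter 5]{Tri83}. Conversely, every $f\in L_1$ for which the right-hand side is finite belongs to $F^1_{p,2}$, because $|P_0f|\le|f|+\sum_{j\ge1}|P_jf|$ almost everywhere. Koskela and Saksman \cite{KoS08} proved for these $p$ that a locally integrable $f$ has $\nabla f\in H_p$ if and only if there is a $g\in L_p$ with
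\[
|f(x)-f(y)|\le|x-y|\,(g(x)+g(y))
\]
for all $x,y$ outside a null set, and that $\|\nabla f|H_p\|\sim\inf\|g|L_p\|$. If $g$ serves for $f$, then $c\,g\circ\varphi$ serves for $f\circ\varphi$. So $F^1_{p,2}$ is preserved.

\smallskip
From now on let $\rho\ge1$, and let $D_\varphi$ be bounded in $A$ for every $\rho$-diffeomorphism.

\emph{Step 3: $\Up(\rho)$ and $\Low(\rho-1)$ hold.} Let $h$ run through a set of real, compactly supported functions which is bounded in $\Ho\rho$. For a small fixed $\varepsilon>0$, Lemma \ref{glue} applies to the maps $\id+\varepsilon he_1$ and to their inverses.

Fix $f\in C_c^\infty$ with $f(x)=x_1$ on $[-1,2]^n$. If $\supp h\subset(0,1)^n$ and $\varphi=\id+\varepsilon he_1$, then $f\circ\varphi-f=\varepsilon h$. Splitting into real and imaginary parts, we obtain the hypothesis of Lemma \ref{necUp} with $K=\rho$. So $\Up(\rho)$ holds.

Now let $B,z_k,f_k,g_k$ be as in Lemma \ref{necLow}, with $L=\rho-1$. Let $\zeta\in C_c^\infty(2B)$ be real with $\zeta=1$ on $B$. Put
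\[
h_k(x)=\zeta(x)\int_0^{x_1}g_k(t)\,dt,\qquad h=\sum_kh_k(\cdot-z_k),\qquad f=\sum_kf_k(\cdot-z_k).
\]
Then $\|h|\Ho\rho\|\lesssim1$. Let $\tau=\id+\varepsilon he_1$ and $\varphi=\tau^{-1}$. Both maps preserve each ball $z_k+2B$, and $\det\tau'=1+\varepsilon\,\partial_1h$. With $\tilde\zeta=\zeta(\cdot/2)$, a change of variables gives
\[
\langle f\circ\varphi-f,\tilde\zeta(\cdot-z_k)\rangle=\varepsilon\int f_k\,\partial_1h_k\,dx=\varepsilon\int f_k(x)g_k(x_1)\,dx .
\]
So \eqref{means} implies \eqref{testLow}, and $\Low(\rho-1)$ holds. This completes the proof of (i).

\smallskip
In the remaining steps $\rho=1$. By Step 3, $\Up(1)$ and $\Low(0)$ hold. In particular $\sigma_p\le s\le1$.

\emph{Step 4: the case $s\le\sigma$.} Choose a real $h\in C_c^\infty((0,1)^n)$ with $|\nabla h|\le\frac12$ and $\int\omega\,\partial_1h\ne0$. Let $\varphi_0=(\id+he_1)^{-1}$ and $\eta=\omega\circ\varphi_0$. Then $\eta\in C_c((0,1)^n)$ and $\int\eta=\int\omega\,(1+\partial_1h)\ne0$.

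Given finitely many pairwise disjoint dyadic cubes $Q$, let
\[
\varphi(x)=x_Q+2^{-\nu}\varphi_0\big(2^\nu(x-x_Q)\big)\qquad\text{for $x\in Q$, where $\nu$ is the level of $Q$},
\]
and let $\varphi=\id$ elsewhere. These maps form a bounded family of $1$-diffeomorphisms, and $\omega_Q\circ\varphi=\eta_Q$. By Lemma \ref{glue} and Proposition \ref{wavelet}, \eqref{star} holds. So Lemma \ref{nocancel} applies, and $s=\sigma_p$. Its alternative (a) contradicts $\Low(0)$. Hence $p>1$, $s=0$, and both $\Up(0)$ and $\Low(0)$ hold. This means $q=2$ in the $F$-case and $p=q=2$ in the $B$-case.

\emph{Step 5: the case $\sigma<s=1$.} We claim that
\begin{equation}\label{grad}
\|\partial_1f|L_p\|\lesssim\|f|A\|,\qquad f\in C_c^u .
\end{equation}
By mollification we may assume $f\in C_c^\infty$. Take $\zeta\in C_c^\infty$ with $0\le\zeta\le1$, $|\nabla\zeta|\le1$ and $\zeta=1$ on $\supp f$. The maps
\[
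\varphi_j(x)=x+2^{-j-2}\zeta(x)\sin(2^jx_1)\,e_1
\]
satisfy $|(\varphi_j-\id)'|\le\frac12$. So they belong to a bounded family which does not depend on $f$. By Taylor's formula,
\[
2^{j+2}(f\circ\varphi_j-f)=\sin(2^jx_1)\,\partial_1f+O(2^{-j})\qquad\text{uniformly on }\re .
\]
We apply $P_j$. Here $2^jP_jf\to0$ uniformly, and $\gamma_j=1$ on the balls of radius $2^{j-2}$ around $\pm2^je_1$. It follows that
\[
2^{j+2}P_j(f\circ\varphi_j)-\sin(2^jx_1)\,\partial_1f\to0\qquad\text{uniformly as }j\to\infty .
\]
Taking $L_p$-norms over $\supp f$ and using Lemma \ref{glue}, we get
\[
\|\partial_1f|L_p\|\sim\lim_j\|\sin(2^jx_1)\,\partial_1f|L_p\|\lesssim\sup_j\|f\circ\varphi_j|A\|\lesssim\|f|A\| .
\]
This proves \eqref{grad}.

Let $f=\eta\sum_{k=1}^N8^{-k}e^{i8^kx_1}$, where $\eta\in C_c^\infty$ equals $1$ on $[0,2\pi]^n$. The $L_p$-norm of a lacunary sum over a period is at least a constant times its $L_2$-norm \cite[Chapter V]{Zyg59}. So \eqref{grad} and \eqref{lac} give $N^{1/2}\lesssim N^{1/q}$, that is, $q\le2$. Together with $\Up(1)$ this yields $q=2$. In the $F$-case we are done, since $\sigma_{p,2}<1$ means $p>\frac n{n+1}$.

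In the $B$-case $\Up(1)$ also gives $p\le2$. Apply \eqref{grad} to $f=\sum_{k=1}^N2^{-k(1-n/p)}\omega_{Q_k}$, where the $Q_k$ are disjoint cubes of level $k$. We get $N^{1/p}\lesssim N^{1/2}$. Hence $p=2$.
\end{proof}

\begin{Remark}
The maps in Step 4 have the same distortion at every scale. For $\rho>1$ this is ruled out by \eqref{freeze}. This explains why the range in part (ii) is smaller than the limit of the ranges in part (i) as $\rho\downarrow1$.
\end{Remark}

\end{document}
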